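\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\kb}{{\bar k}}
\newcommand{\ul}{\underline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
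\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\title{On the nilpotency class of unipotent radicals of pseudo-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the nilpotency class of the geometric unipotent radical of every pseudo-reductive group, over every field. The answer is a closed formula in terms of the action of a Cartan subgroup on the shortest root spaces and the Lie bracket between opposite ones. Bate, Martin, R\"ohrle and Stewart studied this invariant for standard groups, under a hypothesis on factors of type $A_1$ in characteristic $2$. We remove both restrictions, correct their formula for such factors, and settle the cases they left open. The proof does not use the classification of pseudo-reductive groups, and so it also covers the groups that are not locally of minimal type.
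\end{abstract}
\maketitle

\section{Introduction}

A smooth connected affine group $G$ over a field $k$ is \emph{pseudo-reductive} if it has no non-trivial smooth connected unipotent normal $k$-subgroup. When $k$ is imperfect, of characteristic $p$, the geometric unipotent radical $\RR_u(G_\kb)$ of such a group can still be large. Conrad, Gabber and Prasad \cite[Thm.~5.1.1]{CGP15} proved that for $p>3$ all pseudo-reductive groups are \emph{standard}, that is, of the form
\[G=(\R_{k'/k}(G')\rtimes C)/\R_{k'/k}(T').\]
Here $\R_{k'/k}$ is Weil restriction from a non-zero finite reduced $k$-algebra $k'$, the $k'$-group $G'$ is reductive with maximal torus $T'$, and $C$ is a commutative pseudo-reductive group with homomorphisms
\[\R_{k'/k}(T')\stackrel{\phi}{\to}C\stackrel{\psi}{\to}\R_{k'/k}(T'/Z_{G'})\tag{$*$}\]
whose composite is the natural one. In characteristics $2$ and $3$ there are also exotic groups. In characteristic $2$ there are many further families, some with non-reduced root systems, and the classification of Conrad and Prasad \cite{CP16} describes those groups which are locally of minimal type.

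The study of $\RR_u(G_\kb)$ as a nilpotent group was begun by Bate, Martin, R\"ohrle and Stewart \cite{BMRS19}. For a finite purely inseparable field extension $E/k$, let $d(E/k)$ be the largest $d\geq 0$ such that the $d^{\rm th}$ power of the maximal ideal of $E\otimes_k\kb$ is non-zero. If $k'/k$ is a non-trivial purely inseparable field extension and $G'$ is non-commutative, then by \cite[Thm.~1.1]{BMRS19} the radical of the standard group above has class $d(k'/k)$, unless $p=2$ and $G'$ becomes, over a separable closure, a product of copies of $\SL_2$ and a torus. In the latter case that theorem gives another formula, under an injectivity hypothesis on $\phi$. The remaining standard groups are left open \cite[Rem.~1.2(i), Rem.~3.8]{BMRS19}, and non-standard groups are not considered. In later work on the exponent of the radical, Bannuscher, Gruchot and Stewart \cite[\S2]{BGS} showed that
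\[d(E/k)=\sum_j(p^{\nu_j}-1),\]
where the $\nu_j$ are the exponents of a normal generating sequence of $E/k$. In this paper we compute the class for all pseudo-reductive groups.

To state the result we may take $k$ to be separably closed, since passing to $k_s$ preserves pseudo-reductivity \cite[Prop.~1.1.9]{CGP15} and does not change $G_\kb$. Let $T$ be a maximal torus of $G$, let $C=Z_G(T)$ and $\g=\Lie(G)$, and let $\Phi_1,\dots,\Phi_m$ be the irreducible components of the root system $\Phi$ of $G$. Choose a root $a_i$ of minimal length in $\Phi_i$, and let
\[F_i\subseteq\End_k(\g_{a_i})\]
be the $k$-span of the operators $\Ad(c)$ for $c\in C(k)$. This is a finite purely inseparable field extension of $k$ (Lemma~\ref{lem:rootgroups}). Put $r_i=\dim_{F_i}\g_{a_i}$ and
\[\ell_i:=\begin{cases}
d(F_i/k)&\text{if $\Phi_i$ is reduced and $r_i=1$,}\\
d(F_i/k)+2&\text{if $[\g_{a_i},\g_{-a_i}]\neq0$, and either $r_i\geq3$ or $\Phi_i$ is non-reduced,}\\
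d(F_i/k)+1&\text{otherwise.}
\end{cases}\]

\begin{theorem}\label{maintheorem}
Let $G$ be any pseudo-reductive group which is not reductive. Then the nilpotency class of $\RR_u(G_\kb)$ is $\max\{1,\ell_1,\dots,\ell_m\}$.
\end{theorem}

\begin{remarks}
(i) The second and third cases arise only when $p=2$ and $\Phi_i$ has type $B_n$ or $BC_n$ with $n\geq1$. (Throughout, $B_1=A_1$ and $B_2=C_2$.) For all other components, $F_i$ is the field of definition of the geometric unipotent radical of the corresponding pseudo-simple normal subgroup (Corollary~\ref{cor:generic}). This applies in particular to the exotic groups of types $G_2$, $F_4$ and $C_n$ with $n\geq3$.

(ii) For standard groups, Corollary~\ref{cor:standard} expresses $\ell_i$ in terms of an arbitrary factorisation ($*$). Example~\ref{ex:quot} answers the question in \cite[Rem.~3.8]{BMRS19}.

(iii) Theorem~\ref{maintheorem} disagrees with \cite[Thm.~1.1]{BMRS19} for some groups with $G'=\SL_2$ and $p=2$. The formula given there is correct for Weil restrictions, but injectivity of $\phi$ is not enough to guarantee it, because the class also depends on the image of $\psi$. See Example~\ref{ex:gl2}.
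\end{remarks}

The proof has three main steps. The congruence filtration and the commutators with a Cartan subgroup used in \cite[\S\S3.1--3.2]{BMRS19}, once they are set up over $F_i$, deal with the first case in the definition of $\ell_i$. For types $B_n$ and $BC_n$ in characteristic $2$, we extract a cocycle from the adjoint representation which determines the class to within $1$. Finally we show that the last possible term of the lower central series is detected by the Lie bracket. In Section~\ref{sec:conseq} we deduce sharp bounds in terms of the field of definition of the radical, and a criterion for the radical to be commutative.

\section{Notation and Preliminaries}

From now on $k$ is separably closed of characteristic $p>0$, and $G$ is a pseudo-reductive $k$-group with $T$, $C$, $\g$ and $\Phi$ as above. Put $R=\RR_u(G_\kb)$, $\fr=\Lie(R)$ and $\fc=\Lie(C)$. We identify smooth $\kb$-groups with their groups of $\kb$-points. We write $[x,y]=xyx^{-1}y^{-1}$, $\gamma_1R=R$ and $\gamma_{j+1}R=[R,\gamma_jR]$, so the class $\cl(R)$ is the least $j\geq0$ with $\gamma_{j+1}R=1$. The vector group of a finite-dimensional $k$-vector space $V$ is $\ul V$. A root $b$ is \emph{multipliable} if $2b\in\Phi$ and \emph{divisible} if $b/2\in\Phi$. We put $b^*=2b$ if $b$ is multipliable; otherwise we put $b^*=b$, $\g_{2b}=0$ and $U_{2b}=1$.

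We use the following results from \cite{CGP15}.
\begin{itemize}
\item[(S1)] Centralisers of tori in $G$ are pseudo-reductive, and $C$ is commutative \cite[Prop.~1.2.4]{CGP15}.
\item[(S2)] $\Phi$ is a root system in its span, and is reduced unless $p=2$. For $b\in\Phi$ there is a unique smooth connected $T$-stable subgroup $U_b$ with Lie algebra $\g_b\oplus\g_{2b}$. It is unipotent and normalised by $C$, and $U_b\cap C=1$ \cite[\S2.3]{CGP15}.
\item[(S3)] The $U_b$ with $b\in\Phi_i$ generate a normal subgroup $G_i$. The $G_i$ commute with each other, and $G=CG_1\cdots G_m$ \cite[\S3.1]{CGP15}.
\item[(S4)] There is a split reductive $k$-subgroup $L\supseteq T$ with $G_\kb=R\rtimes L_\kb$. Its roots are the non-multipliable elements of $\Phi$ \cite[Thms.~2.3.10, 3.4.6]{CGP15}.
\item[(S5)] If $\Gm$ acts via $\lambda$ on a smooth connected affine group $H$, then multiplication $U_H(-\lambda)\times Z_H(\lambda)\times U_H(\lambda)\to H$ is an open immersion, and is an isomorphism if $H$ is solvable. The three factors are smooth and connected, their Lie algebras are the negative, zero and positive parts of $\Lie(H)$, and their formation commutes with intersection with $\Gm$-stable subgroups \cite[Props.~2.1.8, 2.1.12]{CGP15}.
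\item[(S6)] (Tits.) If a torus acts on a smooth connected commutative $p$-torsion affine group $U$, and $0$ is not a weight of $\Lie(U)$, then $U$ is equivariantly isomorphic to $\ul{\Lie(U)}$ \cite[Thm.~B.4.3]{CGP15}.
\end{itemize}

For non-divisible $b$, let $T_b$ be the largest torus in $\ker b$. Let $N$ be a smooth connected $T$-stable subgroup of $G_\kb$. Applying (S5) to $Z_N(T_b)$ shows that $N_0:=N\cap C_\kb$ and $N_b:=N\cap(U_b)_\kb$ are smooth and connected. Their Lie algebras are the corresponding sums of weight spaces of $\Lie(N)$, so together these subgroups generate $N$.

The $k$-points of a smooth $k$-scheme are dense, so identities between morphisms can be checked on $k$-points. We also use the following form of descent. Let $X$ and $X'$ be affine $k$-schemes with $X$ smooth, and let $E/k$ be a finite extension inside $\kb$. If a morphism $X_\kb\to X'_\kb$ sends a dense subset of $X(k)$ into $X'(E)$, then it is defined over $E$, as one sees by expanding its coordinate functions in an $E$-basis of $\kb$ containing $1$. It then corresponds to a $k$-morphism $X\to\R_{E/k}(X'_E)$.

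Let $\pi\colon G_\kb\to L_\kb$ be the projection with kernel $R$.

\begin{lemma}\label{lem:rigid}
(i) The group $G(k)\cap R$ is finite and lies in $C(k)$.

(ii) Let $X$ be a non-empty open subscheme of an affine space over $k$, and let $\varphi\colon X\to C$ be a $k$-morphism. If $\pi\circ\varphi$ is constant, then so is $\varphi$. This applies whenever $X$ is an affine space.
\end{lemma}

\begin{proof}
The closure of $G(k)\cap R$ is a smooth unipotent normal $k$-subgroup of $G$. It is therefore finite \'etale, hence central. In (ii) it follows that $\varphi(X(k))$ is finite, so $\varphi$ is constant. For the last statement, $\pi(C_\kb)=T_\kb$, and a morphism from an affine space to a torus is constant.
\end{proof}

\begin{lemma}\label{lem:socle}
Let $E/k$ be a finite field extension, let $\m$ be the maximal ideal of $E_\kb=E\otimes_k\kb$, and let $d=d(E/k)$. Then $\m^d$ is a line $\kb\sigma$, and $\tau_\kb(\sigma)\neq0$ for every non-zero $k$-linear map $\tau\colon E\to k$. In particular, $\m^d\cap V_\kb=0$ for every proper $k$-subspace $V$ of $E$.
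\end{lemma}

\begin{proof}
The bilinear form $\tau(xy)$ is non-degenerate on the field $E$, hence on $E_\kb$. If $0\neq\sigma\in\m^d$ then $\sigma E_\kb=\kb\sigma$, so $\tau_\kb(\sigma)\neq0$. Thus $\tau_\kb$ is injective on $\m^d$.
\end{proof}

Next we put coordinates on the root groups. Closely related descriptions are found in \cite[Ch.~9]{CGP15} and \cite{CP16}; we include proofs because we have to keep track of the whole of $C$. For non-multipliable $b$, choose parametrisations $\xi_b\colon\Ga\to L\cap U_b$ over $k$ such that each pair $\xi_{\pm b}$ comes from the standard pair under a homomorphism $\SL_2\to L$. For any $b\in\Phi$, define $\pi_b\colon(U_b)_\kb\to\Ga$ by $\pi(u)=\xi_{b^*}(\pi_b(u))$, and set
\[V_b:=\pi_b(U_b(k))\subseteq\kb.\]
By Lemma~\ref{lem:rigid}(i), $\pi_b\colon U_b(k)\to V_b$ is an isomorphism of groups. We have $k\subseteq V_b$, and conjugating by the standard Weyl element of $\SL_2$ gives $V_{-b}=V_b$.

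Extend $b$ to the character $b\circ\pi$ of $C_\kb$, still written $b$. Then
\begin{equation}\label{eq:conj}
\pi_b(cuc^{-1})=b^*(c)\pi_b(u).
\end{equation}
Let $F_b\subseteq\kb$ be the $k$-span of $b(C(k))$. The character $b$ is defined over some finite extension of $k$, so $F_b$ is a finite field extension of $k$. (Fields of this kind appear as endomorphism rings of simple modules in the work of Bate and Stewart \cite{BS24}.) By descent we obtain a homomorphism $\chi_b\colon C\to\R_{F_b/k}(\Gm)$ which equals $b$ on $k$-points. Since $N_L(T)(k)$ normalises $C(k)$ and maps onto the Weyl group, $F_b$ depends only on the Weyl orbit of $b$.

\begin{lemma}\label{lem:rootgroups}
Let $b\in\Phi$. The $k$-structure on $\g_b$ extends to an $F_b$-vector space structure such that $C$ acts through $\chi_b$. There is a $C$-equivariant closed immersion of $k$-groups $x_b\colon\ul{\g_b}\to U_b$, whose differential is the inclusion of $\g_b$, such that $U_b=x_b(\ul{\g_b})\times U_{2b}$. The map $\pi_b\circ x_b\colon\g_b\to V_b$ is an $F_b$-linear bijection if $b$ is not multipliable. If $b$ is multipliable, it satisfies
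\[\pi_b(x_b(\lambda v))=\lambda^2\pi_b(x_b(v))\qquad(\lambda\in F_b,\ v\in\g_b).\]
\end{lemma}

\begin{proof}
As $U_b(k)\cong V_b$, the group $U_b$ is commutative and $p$-torsion. By (S6) we may identify it $T$-equivariantly with $\ul{\g_b}\times\ul{\g_{2b}}$, inducing the identity on Lie algebras. The second factor is $U_{2b}$. The action of $C$ on $U_b/U_{2b}=\ul{\g_b}$ commutes with the scalar action of $T$, so it is linear and equals the adjoint action.

If $b$ is not multipliable, take this identification for $x_b$. By \eqref{eq:conj} the map $\pi_b\circ x_b$ is homogeneous of degree one, so linear, and the other assertions follow from \eqref{eq:conj} too.

Suppose $b$ is multipliable, so that $p=2$. Since $\langle b,(2b)^\vee\rangle=1$ we have $b(T(k))=k^\times$, so every element of $F_b$ is a sum of elements of $b(C(k))$. By \eqref{eq:conj}, both $V_b$ and $V_{2b}$ are stable under multiplication by $\lambda^2$ for $\lambda\in F_b$. Hence the rule $\pi_b(\lambda*u)=\lambda^2\pi_b(u)$ makes $U_b(k)$ an $F_b$-vector space, with subspace $U_{2b}(k)$, and $cuc^{-1}=b(c)*u$ for $c\in C(k)$. Taking $c\in T(k)$ gives $t*(v,v')=(tv,t^2v')$ for $t\in k$. The quotient structure on $\g_b$ is therefore the required one.

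Choose an $F_b$-linear section $x_b\colon\g_b\to U_b(k)$. If the $v_j$ form a $k$-basis of $\g_b$, then $x_b(\sum t_jv_j)=\sum t_j*x_b(v_j)$ is polynomial in the $t_j$. So $x_b$ comes from a $k$-morphism, which by density is a $C$-equivariant homomorphic section of $U_b\to\ul{\g_b}$. The assertion about its differential follows from $T$-equivariance.
\end{proof}

In particular, $F_{a_i}$ is isomorphic to the algebra $F_i$ of the introduction. For non-multipliable $b$ we identify $\g_b$ with $V_b$. Then $F_b\subseteq V_b$, and on $\kb$-points $\pi_b\circ x_b$ is the multiplication map $V_b\otimes_k\kb\to\kb$.

For non-divisible $b$, let $\Omega_b=U_{-b}CU_b$ be the open cell of $Z_G(T_b)$ given by (S5). If $x\in U_b$, $y\in U_{-b}$ and $xy\in\Omega_b$, we write $\kappa_b(x,y)$ for the $C$-component of $xy$. This defines a $k$-morphism on an open subscheme of $U_b\times U_{-b}$.

\begin{lemma}\label{lem:kappa}
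Let $b$ be a non-divisible root.

(i) Let $x\in U_b(\kb)$ and $y\in U_{-b}(\kb)$, and suppose $\Delta:=1+\pi_b(x)\pi_{-b}(y)\neq0$. Then $xy\in\Omega_b$ and $\pi(\kappa_b(x,y))=(b^*)^\vee(\Delta)$.

(ii) Suppose $b$ is not multipliable and $V_b$ is a field. If $u,v\in(V_b)_\kb$ and $uv=0$, then $\kappa_b(x_b(u),x_{-b}(v))=1$.
\end{lemma}

\begin{proof}
(i). A calculation in $\SL_2$ gives $\pi(xy)=y_1(b^*)^\vee(\Delta)x_1$, with $y_1$ and $x_1$ in the root groups of $L_\kb$ for $-b^*$ and $b^*$. So $xy=y_1\rho\,(b^*)^\vee(\Delta)x_1$ for some $\rho\in Z_R(T_b)$. By (S5) we have $Z_R(T_b)=R_{-b}R_0R_b$, and the claim follows.

(ii). Let $X\subseteq\ul{V_b}\times\ul{V_b}$ be the open subscheme where $1+uv$ is a unit. By (i),
\[(u,v)\mapsto\kappa_b(x_b(u),x_{-b}(v))\,\kappa_b(x_b(uv),x_{-b}(1))^{-1}\]
is a $k$-morphism $X\to C$ whose composite with $\pi$ is trivial. It sends $(0,0)$ to $1$, so it is trivial by Lemma~\ref{lem:rigid}(ii). Now use $\kappa_b(1,y)=1$.
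\end{proof}

The last two lemmas of this section are reductions for the lower central series.

\begin{lemma}\label{lem:top}
Let $j\geq1$, and suppose $(\gamma_{j+1}R)_b=1$ for all non-divisible $b$. Then $\gamma_{j+2}R=1$. Moreover, $\gamma_{j+1}R=1$ if and only if $\kappa_b$ is trivial on $(\gamma_jR)_b\times R_{-b}$ for all non-divisible $b$.
\end{lemma}

\begin{proof}
The normal subgroup $\gamma_{j+1}R$ lies in $C_\kb$, so its commutators with $U_b$ lie in $C\cap U_b=1$. Thus it is central, and $\gamma_{j+2}R=1$.

Let $x\in(\gamma_jR)_b$ and $y\in R_{b'}$, where each of $b,b'$ is a non-divisible root or $0$. Such elements generate $\gamma_jR$ and $R$. If $b=b'=0$ then $[x,y]=1$. If $b+b'\neq0$, choose a cocharacter $\lambda$ of $T$ which is positive on the non-zero members of $\{b,b'\}$. The element $[x,y]$ of $C(\kb)$ is fixed under conjugation by $\lambda(t)$, and letting $t\to0$ gives $[x,y]=1$. If $b'=-b\neq0$, then $xy=y[y^{-1},x]x$ with $[y^{-1},x]\in C(\kb)$, so $[y^{-1},x]=\kappa_b(x,y)$.
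\end{proof}

\begin{lemma}\label{lem:irred}
The group $CG_i$ is pseudo-reductive, with Cartan subgroup $C$ and root system $\Phi_i$. If $R^{(i)}$ is its geometric unipotent radical, then $\gamma_jR=\prod_i\gamma_jR^{(i)}$ for $j\geq2$.
\end{lemma}

\begin{proof}
The group $CG_i$ is the centraliser of the largest subtorus $T_i$ of $T$ killed by $\Phi_i$. So it is pseudo-reductive, and $R^{(i)}=Z_R(T_i)$. Put $S_i=R\cap G_i(\kb)$. These normal subgroups commute with each other, $R^{(i)}=R_0S_i$ and $R=R_0S_1\cdots S_m$. Let $j\geq2$. As $R_0$ is commutative, $\gamma_jR^{(i)}$ lies in $S_i$, so it is centralised by every other $S_l$. Hence it is normal in $R$, and $[R,\gamma_jR^{(i)}]=\gamma_{j+1}R^{(i)}$. Since $R/\prod_i\gamma_2R^{(i)}$ is commutative, the result follows by induction.
\end{proof}

\section{Proof of Theorem \ref{maintheorem}}

Until the final proof of this section, assume that $\Phi$ is irreducible. Fix a shortest root $a$, and put
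\[F=F_a,\qquad r=\dim_F\g_a,\qquad d=d(F/k),\qquad A=F\otimes_k\kb,\qquad M=\fr_a.\]
Let $\varepsilon\colon A\to\kb$ be multiplication, let $\m=\ker\varepsilon$, and let $\sigma$ span $\m^d$. The shortest roots form one Weyl orbit and generate $\mathbb Z\Phi$, so $b(C(k))\subseteq F$ for every $b\in\Phi$.

The space $(\g_a)_\kb$ is a free $A$-module of rank $r$. As $\fr=\ker\Lie(\pi)$, we have
\begin{equation}\label{eq:M}
M=\begin{cases}\ker(V_a\otimes_k\kb\to\kb)&\text{if $\Phi$ is reduced,}\\(\g_a)_\kb&\text{if $\Phi$ is non-reduced.}\end{cases}
\end{equation}
In both cases $M$ is an $A$-submodule.

\subsection{Upper bound} We begin by comparing the groups $V_b$ with $F$.

\begin{lemma}\label{lem:fields}
Let $b\in\Phi$. Then $V_b\subseteq F$, except possibly when $p=2$, $\Phi$ has type $B_n$ and $b$ is short. In that case $v^2\in F$ for all $v\in V_b$. In particular, $\Phi$ is reduced and $r=1$ unless $p=2$ and $\Phi$ has type $B_n$ or $BC_n$.
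\end{lemma}

\begin{proof}
We may assume $b$ is non-divisible, since otherwise $V_b\subseteq V_{b/2}$. Let $0\neq v\in V_b$, and choose $x\in U_b(k)$ and $y\in U_{-b}(k)$ with $\pi_b(x)=v-1$ and $\pi_{-b}(y)=1$. Lemma~\ref{lem:kappa}(i) shows that $(b^*)^\vee(v)\in\pi(C(k))$. Hence $v^{\langle b',(b^*)^\vee\rangle}\in F$ for all $b'\in\Phi$. Taking $b'=b^*$ gives $v^2\in F$. If $p\neq2$ this forces $v\in F$, as $v$ is purely inseparable over $k$.

We also get $v\in F$ if $\langle b',(b^*)^\vee\rangle=\pm1$ for some root $b'$. If $b^*$ is not a shortest root, then any shortest root not orthogonal to it will do. If $b^*$ is a shortest root, then $\Phi$ is reduced, and any shortest root neither orthogonal nor proportional to it will do. Such a root exists unless $\Phi$ has type $B_n$.
\end{proof}

For an affine algebraic $k$-group $H$ and $j\geq1$, let $\Gamma_j(H)$ be the kernel of $H(A)\to H(A/\m^j)$. Embedding $H$ in a general linear group shows that $[\Gamma_1(H),\Gamma_j(H)]\subseteq\Gamma_{j+1}(H)$. This is the filtration of \cite[A.3.5]{Oes84} and \cite[Prop.~3.1]{BMRS19}.

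\begin{prop}\label{prop:upper}
If $\Phi$ is reduced and $r=1$, then $\cl(R)\leq\max\{1,d\}$.
\end{prop}

\begin{proof}
Here $V_b=F$ for the shortest roots $b$, so $V_b\subseteq F$ for all $b$ by Lemma~\ref{lem:fields}. Let $H$ be the adjoint group of $L$. The composite of $\pi$ with $L_\kb\to H_\kb$ sends $C(k)$ and each $U_b(k)$ into $H(F)$. These groups generate a dense subgroup of $G$, so descent gives a homomorphism $f\colon G\to\R_{F/k}(H_F)$. We have $f(R)\subseteq\Gamma_1(H)$, and therefore $f(\gamma_jR)\subseteq\Gamma_j(H)$. For $u\in(V_b)_\kb\subseteq A$, the element $f(x_b(u))$ is the image of $\xi_b(u)$ in $H(A)$. Hence
\[(\gamma_jR)_b\subseteq x_b(\m^j\cap(V_b)_\kb)\qquad(j\geq1).\]
If $d=0$ then $R=R_0$ is commutative. If $d\geq1$, apply Lemma~\ref{lem:top} with $j=d$. When $V_b\neq F$ we have $(\gamma_dR)_b=1$ by Lemma~\ref{lem:socle}. When $V_b=F$, the map $\kappa_b$ is trivial on $x_b(\m^d)\times x_{-b}(\m)$ by Lemma~\ref{lem:kappa}(ii). So $\gamma_{d+1}R=1$.
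\end{proof}

\subsection{Lower bound} The next argument is an intrinsic form of the calculation in $\GL_2$ in \cite[\S3.2]{BMRS19}.

\begin{lemma}\label{lem:lower}
For $j\geq1$, the image of $(\gamma_jR)_a$ under the projection $U_a\to\ul{\g_a}$ contains $\m^{j-1}M$. Consequently $\cl(R)\geq d$ if $\Phi$ is reduced and $r=1$, and $\cl(R)\geq d+1$ otherwise.
\end{lemma}

\begin{proof}
If $\Phi$ is reduced then $R_a=x_a(M)$. If not, then for any $v\in(\g_a)_\kb$ we can multiply $x_a(v)$ by an element of $\xi_{2a}(\kb)$ to obtain an element of $R$. This proves the case $j=1$.

The set $\chi_a(C(\kb))=\kb^\times\chi_a(R_0)$ spans $A$, and $\chi_a(R_0)\subseteq1+\m$. So the elements $\chi_a(c)-1$ with $c\in R_0$ span $\m$. If $u\in U_a(\kb)$ projects to $v$, then $[c,u]$ projects to $(\chi_a(c)-1)v$. The first assertion follows by induction.

If $\Phi$ is reduced and $r=1$, then $M=\m$, and $\m^{d-1}M\neq0$ when $d\geq1$. In all other cases \eqref{eq:M} shows that $M\not\subseteq\m(\g_a)_\kb$. Then $\sigma M\neq0$, because $(\g_a)_\kb$ is free over $A$.
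\end{proof}

\subsection{Types $B_n$ and $BC_n$ in characteristic $2$}\label{subsec:B}
In this subsection and the next, $p=2$ and $\Phi$ has type $B_n$ or $BC_n$, with shortest roots $\pm e_1,\dots,\pm e_n$ and $a=e_1$. Bate, R\"ohrle, Sercombe and Stewart \cite{BRSS24} construct groups of type $BC_n$ inside Weil restrictions of the semidirect product of $\Sp_{2n}$ with its natural module. Their construction suggests the approach taken here, which is to map an arbitrary $G$ to a group of similar shape.

There is a $2n$-dimensional $L$-module $Q$ over $k$ with weights $\pm e_i$. In type $B_n$ it is the quotient of the natural module of the adjoint group $\SO_{2n+1}$ by the radical of its bilinear form. In type $BC_n$ the group $L$ has type $C_n$, and $Q$ is the simple module with minuscule highest weight $e_1$. By consideration of weights, $\xi_b(t)$ acts on $Q$ as $1+t^2J_b$ if $b$ is a short root of $\Phi=B_n$, and as $1+tJ_b$ otherwise, where $0\neq J_b\in\End_k(Q)$. By Lemma~\ref{lem:fields}, the groups $\pi(C(k))$ and $\pi(U_b(k))$ all act by matrices over $F$. So descent gives a homomorphism
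\[f\colon G\to\R_{F/k}(\GL(Q_F)),\qquad\text{with }f(R)\subseteq\Gamma_1(\GL(Q)).\]

Define $q\colon\g_a\to F$ by $q(v)=v^2$ in type $B_n$, and by $q(v)=\pi_a(x_a(v))$ in type $BC_n$. Then $q$ is additive, $q(\lambda v)=\lambda^2q(v)$ for $\lambda\in F$, and
\begin{equation}\label{eq:f}
f(x_a(v)x_{2a}(v'))=1+(q(v)+v')J_{a^*}.
\end{equation}
Here and below, terms involving $v'$ are omitted in type $B_n$. We regard $q$ as a morphism $\ul{\g_a}\to\ul F$, so that these identities hold on $\kb$-points, with $\lambda\in A$. If $b$ is not a shortest root, then $f(x_b(u))=1+uJ_b$, so $f$ is a closed immersion on $U_b$.

Let $Z$ be the group scheme $C\cap\ker f=\bigcap_i\ker\chi_{e_i}$. Every $\chi_b$ is trivial on $Z$, so $Z$ is central in $G$ by Lemma~\ref{lem:rootgroups}. Thus $G$ acts trivially on $\fz=\Lie(Z)$. No $\pm e_i$ is a weight of $\End(Q)$, so the $G$-submodule $\fk=\ker\Lie(f)$ of $\g$ is
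\[\fk=\fz\oplus\bigoplus_{i}(\g_{e_i}\oplus\g_{-e_i}).\]
Put $Y=\fk/\fz$, and fix a non-zero vector $w_1\in Q$ of weight $a$.

\begin{lemma}\label{lem:module}
Let $G$ act on $Q\otimes_k\g_a=Q_F\otimes_F\g_a$ through $f$ on the first factor. There is an isomorphism of $G$-modules $Q\otimes_k\g_a\to Y$ sending $w_1\otimes v$ to $v$.
\end{lemma}

\begin{proof}
Let $v\in\g_a$, and let $S$ be the $G$-submodule of $Q_F\oplus Y$ generated over $k$ by $(w_1,v)$. Choose a regular cocharacter $\lambda$ for which $a$ is the highest of the weights $\pm e_i$. Then $U_G(\lambda)$ fixes vectors of weight $a$, and $U_G(-\lambda)$ changes them only by terms of lower weight. Since $U_G(-\lambda)CU_G(\lambda)$ is dense in $G$, the weight space $S_a$ is spanned by the $C(k)$-orbit of $(w_1,v)$. That is, $S_a=F\cdot(w_1,v)$.

Hence the projection $S\to Q_F$ is bijective in weight $a$. All weights are conjugate under the Weyl group, so it is bijective. Thus $S$ is the graph of a $G$-homomorphism $Q_F\to Y$ sending $tw_1$ to $tv$ for $t\in F$. Letting $v$ run through an $F$-basis of $\g_a$ gives a $G$-homomorphism $Q_F\otimes_F\g_a\to Y$. This is bijective in weight $a$, and so again is bijective.
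\end{proof}

\begin{prop}\label{prop:B}
We have $(\gamma_{d+1}R)_a=x_a(\sigma M)$ and $q(\sigma M)=0$. Moreover $\gamma_{d+3}R=1$, and $\gamma_{d+2}R=1$ if and only if $\kappa_a$ is trivial on $x_a(\sigma M)\times R_{-a}$. In type $BC_n$ we have $d\geq1$.
\end{prop}

\begin{proof}
The torus $T/(T\cap Z)$ acts on $G$ by conjugation and has character group $\bigoplus\mathbb Ze_i$. Let $\mu$ be its cocharacter with $\langle e_i,\mu\rangle=1$ for all $i$. Form $\widetilde G=G\rtimes_\mu\Gm$, and let $z\in\Lie(\widetilde G)$ be the standard generator of $\Lie(\Gm)$. Define
\[\delta(g)=\Ad(g)z-z\in\g_\kb\qquad(g\in G(\kb)).\]
Then $\delta(gh)=\delta(g)+\Ad(g)\delta(h)$. The map $f$ extends to $\widetilde G$, with $t\in\Gm$ acting on $Q_{\pm e_i}$ as $t^{\pm1}$. Since $p=2$, the image of $z$ under $\Lie(f)$ is the identity matrix. It follows that $\delta(g)\in\fk_\kb$. Since $R$ is normal in $\widetilde G_\kb$, we also have $\delta(R)\subseteq\fr$. Finally, $\Gm$ acts on $U_a=\ul{\g_a}\times\ul{\g_{2a}}$ with weights $1$ and $2$, so
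\begin{equation}\label{eq:delta}
\delta(x_a(v)x_{2a}(v'))=-v-2v'=v.
\end{equation}

Let $\bar\delta(g)$ be the image of $\delta(g)$ in $Y_\kb=Q\otimes_k(\g_a)_\kb$. The image of $\fr\cap\fk_\kb$ in $Y_\kb$ is stable under $N_L(T)$ and has $a$-weight space $w_1\otimes M$, so it equals $Q\otimes_kM$. For $j\geq1$ set
\[P_j=(Q\otimes_k\m^{j-1}M)\rtimes\Gamma_j(\GL(Q)).\]
By Lemma~\ref{lem:module}, $g\mapsto(\bar\delta(g),f(g))$ is a homomorphism $R\to P_1$. If $h\in\Gamma_i(\GL(Q))$, then $h-1$ sends $Q\otimes\m^lM$ into $Q\otimes\m^{i+l}M$. Hence the $P_j$ are normal in $P_1$ and $[P_1,P_j]\subseteq P_{j+1}$. So $\gamma_jR$ maps into $P_j$.

In particular $f$ kills $\gamma_{d+1}R$, so $(\gamma_{d+1}R)_b=1$ for every non-divisible root $b$ which is not a shortest root. By \eqref{eq:f} and \eqref{eq:delta}, if $j\geq d+1$ and $x_a(v)x_{2a}(v')\in\gamma_jR$, then
\begin{equation}\label{eq:layer}
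v\in\m^{j-1}M\qquad\text{and}\qquad q(v)+v'=0.
\end{equation}
In type $B_n$ the first two assertions now follow from Lemma~\ref{lem:lower}. In type $BC_n$ we have $k\subseteq V_{2a}\subsetneq V_a\subseteq F$, so $d\geq1$ and $\sigma^2=0$. Thus $q(\sigma M)=0$, so $v'=0$ in \eqref{eq:layer}, and Lemma~\ref{lem:lower} again gives $(\gamma_{d+1}R)_a=x_a(\sigma M)$.

Taking $j=d+2$ in \eqref{eq:layer} gives $(\gamma_{d+2}R)_a=1$. All shortest roots are conjugate under $N_L(T)(k)$, so the remaining assertions follow from Lemma~\ref{lem:top} with $j=d+1$.
\end{proof}

\subsection{The last commutator}
We keep the hypotheses of \S\ref{subsec:B}, and decide when $\gamma_{d+2}R$ is trivial. In characteristic $2$, the vanishing of a Lie bracket does not usually imply that of a commutator. The following lemma will let us make this inference, because $C$ is pseudo-reductive.

\begin{lemma}\label{lem:frob}
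Let $V$ be a finite-dimensional $k$-vector space and $E/k$ a finite field extension. Let $\theta\colon V\to E$ be additive with $\theta(tv)=t^2\theta(v)$ for $t\in k$, and regard $\theta$ as a morphism $\ul V\to\ul E$. Let $D\subseteq\ul V$ be the open subscheme where $1+\theta$ is a unit. If a $k$-morphism $\varphi\colon D\to C$ has zero differential at every $k$-point, then $\varphi$ is constant on the closed subscheme $\theta^{-1}(0)$.
\end{lemma}

\begin{proof}
Choose coordinates $t_1,\dots,t_l$ on $V$, and let $\mathrm{Fr}\colon\ul V\to\mathbb A^l$ be given by $(t_i)\mapsto(t_i^2)$. Then $\theta=\theta'\circ\mathrm{Fr}$ with $\theta'$ linear over $k$. Also $D=\mathrm{Fr}^{-1}(D')$, where $D'$ is the affine open subscheme on which $1+\theta'$ is a unit. The square-free monomials in the $t_i$ form a basis of $k[D]$ over $k[D']$, so a function on $D$ all of whose partial derivatives vanish lies in $k[D']$. As $D(k)$ is dense, we get $\varphi=\varphi'\circ\mathrm{Fr}$ for a $k$-morphism $\varphi'\colon D'\to C$. By Lemma~\ref{lem:rigid}(ii), $\varphi'$ is constant on the affine space $\ker\theta'\subseteq D'$. The preimage of this space under $\mathrm{Fr}$ is $\theta^{-1}(0)$.
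\end{proof}

\begin{prop}\label{prop:vanish}
We have $\gamma_{d+2}R=1$ in each of the following cases:

(i) $\Phi$ is reduced and $r=2$;

(ii) $[\g_a,\g_{-a}]=0$.
\end{prop}

\begin{proof}
We check the criterion of Proposition~\ref{prop:B}.

(i). We have $V_a=F+Fv$ with $v^2\in F$, so $V_a$ is a field and $M$ is the maximal ideal of $(V_a)_\kb$. The local algebra $(V_a)_\kb/\m(V_a)_\kb$ has dimension $2$, so $M^2\subseteq\m(V_a)_\kb$ and $\sigma M\cdot M=0$. As $R_{-a}=x_{-a}(M)$, Lemma~\ref{lem:kappa}(ii) applies.

(ii). Let $y\in U_{-a}(k)$. Put $w=\pi_{-a}(y)^2$ in type $B_n$ and $w=\pi_{-a}(y)$ in type $BC_n$, so that $w\in F$. Let $D_y\subseteq\ul{\g_a}$ be the open subscheme where $1+wq(v)$ is a unit. On $\kb$-points this condition says $1+\pi_a(x_a(v))\pi_{-a}(y)\neq0$. So by Lemma~\ref{lem:kappa}(i) we have a $k$-morphism
\[\varphi_y\colon D_y\to C,\qquad v\mapsto\kappa_a(x_a(v),y).\]

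We claim that its differential vanishes at each $k$-point, and consider first $v=0$. Since $\varphi_y(v)$ is also the $C$-component of $y^{-1}x_a(v)y$, the differential at $0$ sends $X\in\g_a$ to the $\fc$-component $\Theta(y)$ of $\Ad(y^{-1})X$. For fixed $X$, the map $\Theta\colon U_{-a}\to\ul\fc$ is a morphism, and $\Theta(tyt^{-1})=a(t)^{-1}\Theta(y)$ for $t\in T$. A polynomial map on $\g_{-a}\oplus\g_{-2a}$ with this property is a linear function of the first coordinate $X'$. So it equals its differential at the origin, which is $X'\mapsto-[X',X]=0$.

Now let $v_0\in D_y(k)$, and write $x_a(v_0)y=y'c'x'$ with $y'\in U_{-a}(k)$, $c'\in C(k)$ and $x'\in U_a(k)$. Then $\varphi_y(v+v_0)=\varphi_{y'}(v)c'$ for $v$ near $0$. The claim follows from the previous paragraph applied to $y'$.

Fix $v\in\sigma M$. Then $q(v)=0$, so Lemma~\ref{lem:frob} with $\theta=wq$ gives $\kappa_a(x_a(v),y)=\varphi_y(0)=1$ for every $y\in U_{-a}(k)$. As $\pi_a(x_a(v))=0$, the morphism $y\mapsto\kappa_a(x_a(v),y)$ is defined on all of $(U_{-a})_\kb$. It is trivial by density, and in particular it is trivial on $R_{-a}$.
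\end{proof}

\begin{prop}\label{prop:nonvanish}
Suppose that $r\geq3$ or that $\Phi$ is non-reduced. If $\gamma_{d+2}R=1$, then $[\g_a,\g_{-a}]=0$.
\end{prop}

\begin{proof}
Put $M^+=M$ and $M^-=\fr_{-a}$. By Proposition~\ref{prop:B} the smooth groups $x_a(\sigma M)$ and $R_{-a}$ commute, so $[\sigma M^+,M^-]=0$ in $\g_\kb$.

Let $\beta\colon\g_a\times\g_{-a}\to k$ be the composite of the bracket with a linear form on $\fc$. We must show that $\beta=0$. An element $c\in C(k)$ acts trivially on $\fc$ and as $a(c)^{\pm1}$ on $\g_{\pm a}$. So $\beta(\lambda x,y)=\beta(x,\lambda y)$ for all $\lambda\in F$. Fix a non-zero $k$-linear map $\tau\colon F\to k$. The rule
\[\tau(\lambda h(x,y))=\beta(\lambda x,y)\qquad(\lambda\in F)\]
defines an $F$-bilinear map $h\colon\g_a\times\g_{-a}\to F$. Extending scalars from $k$ to $\kb$, we find for $x\in M^+$ and $y\in M^-$ that
\[0=\beta(\sigma x,y)=\tau(\sigma h(x,y))=\tau(\sigma)\,\varepsilon(h(x,y)).\]
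Here $\tau(\sigma)\neq0$ by Lemma~\ref{lem:socle}. Let $W^\pm=\g_{\pm a}\otimes_F\kb$, let $H^\pm$ be the image of $M^\pm$ in $W^\pm$, and let $\bar h\colon W^+\times W^-\to\kb$ be obtained from $h$ by extending scalars from $F$ to $\kb$. We have shown that $\bar h(H^+,H^-)=0$.

If $\Phi$ is non-reduced, then $H^\pm=W^\pm$ by \eqref{eq:M}, so $h=0$. Suppose $\Phi$ is reduced and $r\geq3$. Then $H^\pm$ is the kernel of the multiplication map $V_a\otimes_F\kb\to\kb$. This is a hyperplane containing no non-zero vector of $\g_{\pm a}$. Since $\dim H^+\geq2$, the map $H^+\to(W^-/H^-)^*$ induced by $\bar h$ is not injective. So $\bar h$ has a non-zero left kernel, and hence the left kernel of $h$ contains a non-zero vector $x_0\in\g_a$. Then $W^+=H^++\kb x_0$, so the right kernel of $\bar h$ contains $H^-$. This kernel is non-zero and is spanned by vectors of $\g_{-a}$, so it cannot equal $H^-$. It is therefore all of $W^-$, and $h=0$.
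\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Since $G$ is not reductive, $\cl(R)\geq1$, with equality if $\Phi$ is empty. By Lemma~\ref{lem:irred} it suffices to show that $\ell_1\leq\cl(R)\leq\max\{1,\ell_1\}$ whenever $\Phi$ is irreducible.

If $\Phi$ is reduced and $r=1$, this follows from Proposition~\ref{prop:upper} and Lemma~\ref{lem:lower}. Otherwise $p=2$ and $\Phi$ has type $B_n$ or $BC_n$, by Lemma~\ref{lem:fields}. Lemma~\ref{lem:lower} and Proposition~\ref{prop:B} then give $d+1\leq\cl(R)\leq d+2$. By Propositions~\ref{prop:vanish} and~\ref{prop:nonvanish}, the class is $d+2$ precisely when $[\g_a,\g_{-a}]\neq0$ and either $r\geq3$ or $\Phi$ is non-reduced.
\end{proof}

\section{Standard groups and other consequences}\label{sec:conseq}

We now allow $\Phi$ to be reducible again. First we identify $F_i$ away from the exceptional types.

\begin{cor}\label{cor:generic}
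Let $K_i/k$ be the minimal field of definition of $\RR_u((G_i)_\kb)$. If $p\neq2$, or if $\Phi_i$ is not of type $B_n$ or $BC_n$, then $F_i\cong K_i$ and $\ell_i=d(K_i/k)$.
\end{cor}

\begin{proof}
The map $\pi$ retracts $(G_i)_\kb$ onto a simple factor of $L_\kb$, which is defined over $k$. So the kernel of this retraction is $\RR_u((G_i)_\kb)$, and the kernel and the retraction have the same fields of definition. By descent, $K_i$ is generated by the $V_b$ with $b\in\Phi_i$. By Lemma~\ref{lem:fields}, all of these lie in $V_{a_i}=F_{a_i}$, and $r_i=1$.
\end{proof}

Every non-commutative standard group arises from a $4$-tuple $(G',k'/k,T',C)$ in which $G'$ has absolutely simple, simply connected fibres $G_i'$ over the factor fields $k_i$ of $k'$ \cite[Thm.~4.1.1]{CGP15}. Let $\phi_i$ and $\psi_i$ be the components of the maps in ($*$). If $G_i'=\SL_2$, a root identifies the target of $\psi_i$ with $\R_{k_i/k}(\Gm)$.

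\begin{cor}\label{cor:standard}
Let $G$ be standard, and presented as above. Then $\ell_i=d(k_i/k)$ unless $p=2$ and $G_i'=\SL_2$. In that case $F_i$ is the subfield of $k_i$ generated over $k$ by $\psi_i(C(k))$, and
\[\ell_i=\begin{cases}
d(F_i/k)&\text{if $F_i=k_i$,}\\
d(F_i/k)+2&\text{if $[k_i:F_i]\geq4$ and $\ker\phi_i\neq\R_{k_i/k}(\mu_2)$,}\\
d(F_i/k)+1&\text{otherwise.}
\end{cases}\]
\end{cor}

\begin{proof}
The group $C$ is a Cartan subgroup of $G$. The root space $\g_{a_i}$ is the corresponding root space of $G_i'$, a line over $k_i$, and $C$ acts on it through $\psi_i$. Thus $F_i\subseteq k_i$ and $r_i=[k_i:F_i]$. Moreover, $F_i$ contains $t^{\langle a_i,b^\vee\rangle}$ for all $t\in k_i^\times$ and $b\in\Phi_i$. In rank at least $2$ one of these exponents is $1$, and for $p\neq2$ the squares generate $k_i$. In both cases $F_i=k_i$.

Let $p=2$ and $G_i'=\SL_2$. Then $[\g_{a_i},\g_{-a_i}]$ is the image of $\Lie(\phi_i)$, and $\ker\phi_i\subseteq\R_{k_i/k}(\mu_2)$. If equality holds then $\Lie(\phi_i)=0$, because $\R_{k_i/k}(\mu_2)$ and $\R_{k_i/k}(\Gm)$ have the same Lie algebra. Conversely, if $\Lie(\phi_i)=0$, then Lemma~\ref{lem:frob} with $\theta(v)=v^2$ and $\varphi(v)=\phi_i(1+v)$ shows that $\phi_i$ kills $\R_{k_i/k}(\mu_2)$.
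\end{proof}

\begin{example}\label{ex:quot}
Let $p=2$ and let $k'/k$ be a non-trivial finite field extension. For both $\R_{k'/k}(\SL_2)$ and $\R_{k'/k}(\SL_2)/\R_{k'/k}(\mu_2)$, the field $F=F_1$ is the compositum $k\cdot(k')^2$. We have $[k':F]=2$ exactly when $k'/k$ is primitive. So the class $n$ for $\R_{k'/k}(\SL_2)$ is $d(F/k)+1$ in the primitive case and $d(F/k)+2$ otherwise, while the class for the quotient is always $d(F/k)+1$. In \cite[Rem.~3.8]{BMRS19} the latter class is shown to be $n$ or $n-1$, and the choice is left open. We see that it is $n$ if and only if $k'/k$ is primitive.
\end{example}

\begin{example}\label{ex:gl2}
Let $p=2$ and let $k'/k$ be primitive of degree $4$. The group $\R_{k'/k}(\GL_2)$ arises from the $4$-tuple $(\SL_2,k'/k,T',C)$, where $C$ is the Weil restriction of the diagonal torus of $\GL_2$ and $\phi$ is the inclusion. Here $F_1=k'$, so the class is $3$, in agreement with \cite[Lem.~3.3]{BMRS19}. However, this $4$-tuple satisfies the hypothesis of \cite[Thm.~1.1]{BMRS19}, whose formula gives $2$.
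\end{example}

\begin{remark}
Suppose $G$ is of minimal type in the sense of \cite[\S9.4]{CGP15}. Then $\Lie(\pi)$ is injective on $\fc$, so the bracket can be computed in $\Lie(L_\kb)$. For $p=2$ we find that $[\g_{a_i},\g_{-a_i}]=0$ in type $BC_n$, so that $\ell_i=d(F_i/k)+1$. In type $B_n$ the bracket is non-zero if and only if $a_i^\vee$ is not divisible by $2$ as a cocharacter of $T$. This happens exactly when the corresponding simple factor of $L$ is simply connected.
\end{remark}

\begin{cor}\label{cor:bounds}
Let $K/k$ be the minimal field of definition of $R$.

(i) We have $\cl(R)\leq d(K/k)+2$, and $\cl(R)\leq d(K/k)$ if $\Phi$ is reduced.

(ii) The group $R$ is commutative if and only if $\Phi$ is reduced and, for each $i$, either $\dim_k\g_{a_i}\leq2$, or else $F_i=k$ and $[\g_{a_i},\g_{-a_i}]=0$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:socle}, an extension has $d=0$ or $d=1$ exactly when its degree is $1$ or $2$, respectively. Part (ii) now follows from the definition of $\ell_i$, since $d(F_i/k)\geq1$ when $\Phi_i$ is non-reduced (Proposition~\ref{prop:B}).

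For (i) we may assume $R\neq1$, so $d(K/k)\geq1$. The map $\pi$ is defined over $K$, so $F=F_{a_i}$ and $V_{a_i}$ lie in $K$. Let $\sigma$ span the last non-zero power of the maximal ideal of $F_\kb$. Since $K_\kb$ is free over $F_\kb$, multiplication by $\sigma$ identifies $K\otimes_F\kb$ with $\sigma K_\kb$. Hence $d(K/k)\geq d(F/k)+d(K/F)$, which gives the first bound. If $\Phi_i$ is reduced, then $[K:F]\geq r_i$, so $d(K/F)\geq\min\{r_i-1,2\}\geq\ell_i-d(F/k)$.
\end{proof}

The second bound in (i) is attained by $\R_{K/k}(\GL_2)$. We finish with a group that attains the first. It has type $BC_1$ and is not of minimal type; other groups which are not of minimal type are constructed in \cite[App.~B]{CP16}.

\begin{example}
Let $p=2$ and let $K=k(s,t)$ have degree $4$, with $s^2,t^2\in k$. Then $d(K/k)=2$. Write $E_{ij}$ for the $4\times4$ matrix units, and consider the following points of $\R_{K/k}(\SL_4)$:
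\begin{align*}
x_+(\alpha,\beta,w)&=1+\alpha E_{13}+\beta E_{24}+wE_{23},\\
x_-(\alpha,\beta,w)&=1+\alpha E_{12}+\beta E_{34}+wE_{32},\\
c(\Delta,\zeta)&=\diag(1,\Delta,\Delta^{-1},1)+\zeta E_{14}.
\end{align*}
Let $U_\pm\cong\ul K\times\ul K\times\Ga$ be the $k$-subgroup whose $k$-points are the $x_\pm(\alpha,\beta,w)$ with $w+s\alpha^2+t\beta^2\in k$. If $\Delta=1+ww'$ is a unit, then multiplying out gives
\begin{multline}\label{eq:example}
x_+(\alpha,\beta,w)\,x_-(\alpha',\beta',w')\\
=x_-\Bigl(\frac{\alpha'+\alpha w'}{\Delta},\frac{\beta'+\beta w'}{\Delta},\frac{w'}{\Delta}\Bigr)\,c(\Delta,\zeta)\,x_+\Bigl(\frac{\alpha+\alpha'w}{\Delta},\frac{\beta+\beta'w}{\Delta},\frac{w}{\Delta}\Bigr),
\end{multline}
where $\zeta=(\alpha\beta'+\alpha'\beta+\alpha\beta w'+\alpha'\beta'w)/\Delta$. Suppose the factors on the left lie in $U_\pm(k)$, so that $\nu=w+s\alpha^2+t\beta^2$ and its analogue $\nu'$ lie in $k$. The corresponding quantities on the right are $(\nu'+w'^2\nu)/\Delta^2$ and $(\nu+w^2\nu')/\Delta^2$. These lie in $k$ too, so the outer factors on the right lie in $U_\mp(k)$.

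Let $C$ be the smooth connected commutative $k$-group generated by the middle factors $c(\Delta,\zeta)$ arising from $U_+\times U_-$. It normalises $U_\pm$, and its maximal torus is $T=c(\Gm,0)$. By (S5), multiplication identifies $U_-\times C\times U_+$ with a locally closed subscheme of $\R_{K/k}(\SL_4)$. By \eqref{eq:example} its closure $G$ is stable under multiplication. So $G$ is a smooth connected group, with $Z_G(T)=C$ and open cell $U_-CU_+$.

For $x=x_0+x_1s+x_2t+x_3st\in K^\times$ with $x_i\in k$, put $\eta(x)=(x_0x_3+x_1x_2)/x^2$. This is the coefficient of $st$ in the logarithmic derivative $sx^{-1}\,\partial x/\partial s$, so it defines a homomorphism $\R_{K/k}(\Gm)\to\Ga$. Substituting $w=\nu+s\alpha^2+t\beta^2$, and likewise for $w'$, gives
\[\eta(1+ww')=(\alpha^2\beta'^2+\alpha'^2\beta^2+\alpha^2\beta^2w'^2+\alpha'^2\beta'^2w^2)/\Delta^2=\zeta^2.\]
Hence the equation $\zeta^2=\eta(\Delta)$ holds on all of $C$.

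The middle $2\times2$ block defines a surjection $G_K\to\SL_2$, which must kill the $k$-unipotent radical $N$ of $G$. This map is injective on $C(k)$ by the equation just proved. It is injective on $U_\pm(k)$ because $1,s,t$ are linearly independent over $k$. By (S5), $N$ is the product of its intersections with $U_-$, $C$ and $U_+$, and these are smooth. So $N=1$, and $G$ is pseudo-reductive.

The roots of $G$ are $\pm a$ and $\pm2a$, where $a(c(\Delta,\zeta))=\Delta$ on $C(k)$. The values $1+s$ and $1+t$ occur, so $F_1=K$, and $K$ is the minimal field of definition of $\RR_u(G_\kb)$. Finally $E_{13}\in\g_a$, $E_{34}\in\g_{-a}$ and $[E_{13},E_{34}]=E_{14}\neq0$. By Theorem~\ref{maintheorem}, the class of $\RR_u(G_\kb)$ is $4=d(K/k)+2$.
\end{example}

\end{document}
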